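# The Optimal Cost of Blind Updates in Coded Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A file cached at $K$ nodes is overwritten at the server by a version that differs from it in at most $\epsilon$ unknown subfiles. The server must refresh all the caches with one broadcast. Ghosh, Krishnan and Natarajan showed that $2\epsilon(K-r)+1$ subfile-sized transmissions suffice when every subfile is cached at $r$ nodes and no two subfiles are cached at the same set of nodes. We reduce this cost to $\sum_{j=r-1}^{K-1}\min\{2\epsilon,\binom{j}{r-1}\}$. For the Maddah-Ali & Niesen placement this is the exact optimum for all $K$, $r$ and $\epsilon$, even among non-linear schemes. An extension removes the distinctness hypothesis and remains best possible, and for large subfiles the scheme can be decoded in polynomial time. We also determine the exact cost for Construction I of Shangguan et al. For the placement of Yan et al. and Tang & Ramamoorthy, we determine the cost up to a factor $1+o(1)$ whenever a vanishing fraction of the file changes.

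## I. Introduction

In centralized coded caching [1], each file is split into $F$ subfiles and each of $K$ nodes stores $Z$ of them. The placement is commonly described by a placement delivery array (PDA) [2]. Ghosh, Krishnan and Natarajan [3] asked how cheaply the caches can be refreshed after a file is overwritten. The server holds only the new file and knows that at most $\epsilon$ subfiles have changed. Each node may use its outdated subfiles as side information.

Suppose that each subfile is cached at $r$ nodes and that distinct subfiles are cached at distinct sets of nodes. The main theorem of [3], combined with a scheme based on MDS codes, bounds the optimal linear cost by
$$\ell^*\le\min\{2\epsilon(K-r)+1,\;F-(Z-2\epsilon)^+\}.\tag{1}$$
For the Maddah-Ali & Niesen (MN) placement, [3] proves that the first term is optimal when $2\epsilon\le r$. At a fixed caching ratio, it is asymptotically optimal when $\log\epsilon=o(\log F)$. For larger updates a gap remains between (1) and the converse of [3]. We close this gap for all parameters.

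**Example 1.** Take the MN placement with $K=7$, $r=2$ and $\epsilon=2$, so that $F=21$ and $Z=6$. Here (1) gives $19$. Fix distinct scalars $\alpha_1,\dots,\alpha_7$, put $\tau_j=x_1\alpha_j+x_2\alpha_j^2$, and let the server form
$$\sum_{T\in\binom{[7]}2}w'_T\prod_{j\notin T}(z-\tau_j)$$
from the new subfiles $w'_T$. The server conveys this polynomial in $z$ for four random values of $(x_1,x_2)$. By substituting $z=\tau_k$, node $k$ obtains four parity checks that involve only its own six subfiles. These correct two errors.

The four polynomials have $24$ coefficients in all. However, the coefficients of $z^5,z^4,z^3$ are homogeneous of degrees $0,1,2$ in $(x_1,x_2)$, so they are described by $1$, $2$ and $3$ symbols. The cost is $1+2+3+4+4+4=18$, which is optimal. ∎

### A. Contributions

Let $\mu$ be the largest number of subfiles that are cached at the same set of nodes, and define
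$$\Lambda(K,r,\mu)=\sum_{j=r-1}^{K-1}\min\Big\{2\epsilon,\ \mu\binom{j}{r-1}\Big\}.\tag{2}$$

| Section | Contents | Caching scheme | Result |
|---|---|---|---|
| III | A scheme of cost $\Lambda(K,r,\mu)$ | Any PDA with $r$ copies of each subfile | Theorem 1 |
| III-C | Polynomial-time decoding | Same | Lemma 4 |
| IV-A | Converse for non-linear schemes | Any PDA | Theorem 2 |
| IV-B | Exact cost for all $\epsilon$ | Construction I of [4] | Theorem 3 |
| IV-C | Exact cost for all $\epsilon$ | MN [1] | Theorem 4 |
| IV-D | Asymptotic cost for all $\epsilon=o(F)$ | The PDA of [2], [5] | Theorem 5 |

*1. A new code construction (Section III).* We achieve the cost $\Lambda(K,r,\mu)$. For $\mu=1$ this is at most $2\epsilon(K-r)+1$, and it is strictly smaller whenever $2\epsilon>r$ and $K>r$. We also give an efficient decoder, which [3] left open for its own schemes.

*2. Exact optimality (Sections IV-A to IV-C).* The MN placement and its $\mu$-fold repetition require exactly $\Lambda$ transmissions. Thus Theorem 1 is the best possible bound in terms of $K,r,\mu,\epsilon$. The gain over (1) can be of order $K/\log K$.

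*3. Other placements (Sections IV-A and IV-D).* For the PDA of [2], [5], a second construction is asymptotically optimal for all $\epsilon=o(F)$. The corresponding result in [3] requires $\log\epsilon=o(\log F)$. We also show that the converse of [3] is not attained by linear codes for every PDA.

### B. Related Work

The closest work is [3], which builds on the theory of broadcasting with noisy side information [6]. We take from [3] the idea of representing a subfile by a product of factors indexed by the nodes that do not cache it. There the roots of these factors are independent. We use $2\epsilon$ separate products whose roots are drawn from a Reed–Solomon code, and this makes the leading coefficients compressible. The converse expressions that we match also come from [3]. We extend them to non-linear codes by the acyclicity argument familiar from index coding [7]. Sparse updates of coded data are studied in [8], [9].

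For $r=2$, $\mu=1$ and $d=2\epsilon<K$, expression (2) equals $dK-\binom{d+1}{2}$. This is the rank of an abstract rigidity matroid [10], and that case of our result can also be read off from Kalai's hyperconnectivity matrix [11]. We know of no earlier construction for general $r$. Lemma 3 is a form of Chung–Yao interpolation [12], our decoder uses Gabidulin codes [13], and the Appendix follows Talagrand's method of induction on coordinates [14].

*Notation:* We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and $\mathrm{wt}$ denotes Hamming weight. The coordinates of a vector $\mathbf w$ indexed by $\mathcal A$ form $\mathbf w_{\mathcal A}$, and the columns of a matrix $\mathbf H$ indexed by $\mathcal A$ form $\mathbf H_{\mathcal A}$. Throughout, $\epsilon\ge1$ and $d=2\epsilon$.

## II. System Model

### A. Placements

Let $\mathcal F$ index the $F$ subfiles. Node $k$ caches the subfiles in $\mathcal X_k\subseteq\mathcal F$, where $|\mathcal X_k|=Z$, and we put $\mathcal Y_k=\mathcal F\setminus\mathcal X_k$. These sets are the only feature of a PDA that matters here. Every such family arises from a PDA, since the remaining entries of the array can be filled with distinct integers. Let $T_f=\{k: f\in\mathcal X_k\}$. We assume that $|T_f|=r\geq1$ for all $f$.

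### B. The Blind Cache Update Problem

Each subfile is a symbol of a finite field $\mathbb F$. The old and new files $\mathbf w,\mathbf w'\in\mathbb F^F$ differ in at most $\epsilon$ coordinates. A scheme is an encoder $\mathfrak E:\mathbb F^F\to\mathcal M$ such that, for every such pair, each node $k$ can recover $\mathbf w'_{\mathcal X_k}$ from $\mathfrak E(\mathbf w')$ and $\mathbf w_{\mathcal X_k}$. Its cost is $\log_{|\mathbb F|}|\mathcal M|$.

A linear scheme transmits $\mathbf H\mathbf w'$, and its cost is the number of rows of $\mathbf H$. Let $\ell^*$ be the least cost of a linear scheme over any finite field. Let $\ell^*_{\rm all}\le\ell^*$ be the infimum of the cost over all schemes and fields.

### C. Preliminaries

We use the following design criterion.

**Lemma 1** ([6, Corollary 1], [3, Theorem 2]). *A matrix $\mathbf H$ is a valid encoder if and only if, for every $\mathbf c\in\ker\mathbf H$ and every node $k$, either $\mathbf c_{\mathcal X_k}=\mathbf 0$ or $\mathrm{wt}(\mathbf c_{\mathcal X_k})>d$.*

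In particular, $\mathbf H$ is valid if, for each $k$, its row space contains vectors supported on $\mathcal X_k$ that form a matrix in which any $d$ or fewer columns from $\mathcal X_k$ are independent.

We also use the Schwartz–Zippel lemma: a non-zero polynomial of degree $D$ vanishes at a uniformly random point over $\mathbb F$ with probability at most $D/|\mathbb F|$.

## III. An Optimal Scheme for Blind Updates

**Theorem 1.** *Suppose that every subfile is cached at exactly $r$ of the $K$ nodes, and that at most $\mu$ subfiles are cached at the same set of nodes. Over every sufficiently large finite field there is a valid linear scheme of cost at most $\Lambda(K,r,\mu)$. It suffices that*
$$|\mathbb F|>K(K-r+1)\,d'\binom{Z}{d'},\qquad d'=\min\{d,Z\}.$$

### A. Construction of the Encoder Matrix

Index the nodes by $[K]$ and put $N=K-r$. Give each subfile a label $c_f\in[\mu]$ so that the pairs $(T_f,c_f)$ are distinct. Fix distinct $\alpha_1,\dots,\alpha_K\in\mathbb F$. Introduce indeterminates $\boldsymbol\xi=(\lambda_1,\dots,\lambda_\mu,x_1,\dots,x_r)$ and linear forms
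$$\tau_j(\boldsymbol\xi)=x_1\alpha_j+x_2\alpha_j^2+\dots+x_r\alpha_j^r,\qquad j\in[K].$$
To subfile $f$ we assign the polynomial
$$P_f(z;\boldsymbol\xi)=\lambda_{c_f}\prod_{j\notin T_f}\big(z-\tau_j(\boldsymbol\xi)\big)=\sum_{s=0}^{N}P_{f,s}(\boldsymbol\xi)\,z^{N-s}.\tag{3}$$

Choose points $\boldsymbol\xi_1,\dots,\boldsymbol\xi_d\in\mathbb F^{\mu+r}$, and form the $d\times F$ matrices
$$\mathbf B_s=\big[P_{f,s}(\boldsymbol\xi_i)\big]_{i\in[d],\,f\in\mathcal F},\qquad s=0,\dots,N.$$
The encoder $\mathbf H$ is obtained by stacking a basis of the row space of each $\mathbf B_s$.

### B. Technical Proofs

We first bound the cost.

**Lemma 2.** *For every choice of the points, $\mathbf H$ has at most $\Lambda(K,r,\mu)$ rows.*

*Proof.* Each $P_{f,s}$ is one of the $\lambda_c$ times a homogeneous polynomial of degree $s$ in $x_1,\dots,x_r$. These polynomials therefore lie in a space of dimension $\mu\binom{s+r-1}{r-1}$. The columns of $\mathbf B_s$ are their images under a single linear map, namely evaluation at the $d$ points. Hence
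$$\operatorname{rank}\mathbf B_s\le\min\Big\{d,\ \mu\binom{s+r-1}{r-1}\Big\}.$$
Summing over $s$, with $j=s+r-1$, gives (2). ∎

Next we identify the parity checks available to node $k$. Define
$$G_{k,f}(\boldsymbol\xi)=P_f\big(\tau_k(\boldsymbol\xi);\boldsymbol\xi\big)=\lambda_{c_f}\prod_{j\notin T_f}\big(\tau_k(\boldsymbol\xi)-\tau_j(\boldsymbol\xi)\big).$$
If $f\in\mathcal Y_k$, then the factor with $j=k$ occurs, so $G_{k,f}=0$. By (3),
$$G_{k,f}(\boldsymbol\xi_i)=\sum_{s=0}^N\tau_k(\boldsymbol\xi_i)^{N-s}\,(\mathbf B_s)_{i,f}.$$
The rows of
$$\mathbf G_k=\big[G_{k,f}(\boldsymbol\xi_i)\big]_{i\in[d],\,f\in\mathcal F}$$
are thus supported on $\mathcal X_k$ and lie in the row space of $\mathbf H$.

**Lemma 3.** *For each $k$, the polynomials $G_{k,f}$, $f\in\mathcal X_k$, are linearly independent.*

*Proof.* Fix $f\in\mathcal X_k$ and let $\varphi(X)=\prod_{j\in T_f}(X-\alpha_j)$. Consider the point $\boldsymbol\xi^f$ at which $\lambda_{c_f}=1$, the other $\lambda_c$ vanish, and $x_i$ is the coefficient of $X^i$ in $\varphi$. At this point $\tau_j=\varphi(\alpha_j)-\varphi(0)$. Since $k\in T_f$, we get $\tau_k-\tau_j=-\varphi(\alpha_j)$, which is zero exactly when $j\in T_f$.

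For $f'\in\mathcal X_k$, it follows that $G_{k,f'}(\boldsymbol\xi^f)\ne0$ if and only if $c_{f'}=c_f$ and $T_f\subseteq T_{f'}$. Both sets have size $r$, so this happens exactly when $f'=f$. The matrix $[G_{k,f'}(\boldsymbol\xi^f)]_{f,f'\in\mathcal X_k}$ is therefore diagonal and invertible. ∎

*Proof of Theorem 1.* Let $G_1,\dots,G_n$ be linearly independent polynomials, and let $\boldsymbol\xi_1,\dots,\boldsymbol\xi_n$ be disjoint tuples of indeterminates. We claim that $\det[G_j(\boldsymbol\xi_i)]$ is a non-zero polynomial. Expansion along the last row gives $\sum_j\pm M_jG_j(\boldsymbol\xi_n)$, where the minors $M_j$ do not involve $\boldsymbol\xi_n$ and are non-zero by induction. The $G_j$ remain independent over the field of rational functions in the other variables, so the sum is non-zero.

Apply this, using Lemma 3, to each node $k$ and each $d'$-subset $\mathcal A\subseteq\mathcal X_k$. The minor of $\mathbf G_k$ on the first $d'$ rows and the columns $\mathcal A$ is a non-zero polynomial of degree at most $d'(N+1)$. There are $K\binom Z{d'}$ such minors. By the Schwartz–Zippel lemma and the bound on $|\mathbb F|$, some choice of points makes all of them non-zero. For this choice $\mathbf H$ is valid by Lemma 1, and Lemma 2 bounds its cost. ∎

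### C. Efficient Decoding

**Lemma 4.** *Let $Q\ge K$ be a prime power, $n\ge Z+3$ and $\mathbb F=\mathbb F_{Q^n}$. Then the points in the construction can be chosen so that the scheme is valid and each node decodes in time polynomial in $F$, $K$ and $n\log Q$.*

*Proof.* Take all $\alpha_j$ in $\mathbb F_Q$ and choose $\boldsymbol\xi_1$ uniformly at random. Obtain $\boldsymbol\xi_i$ by raising each coordinate of $\boldsymbol\xi_1$ to the power $Q^{i-1}$. Put $\gamma_{k,f}=G_{k,f}(\boldsymbol\xi_1)$.

By Lemma 3, a non-trivial $\mathbb F_Q$-linear combination of the $\gamma_{k,f}$, $f\in\mathcal X_k$, vanishes with probability at most $(N+1)/Q^n$. The probability that any such combination vanishes at any node is at most $KQ^Z(N+1)/Q^n\le1/Q$. Fix a point for which none vanishes.

The polynomials $G_{k,f}$ have coefficients in $\mathbb F_Q$, so $(\mathbf G_k)_{i,f}=\gamma_{k,f}^{Q^{i-1}}$. If $d\geq Z$, this Moore matrix has rank $Z$ on $\mathcal X_k$, and the node solves a linear system. If $d<Z$, it is the parity-check matrix of a Gabidulin code of length $Z$ and rank distance $2\epsilon+1$. Such a code corrects errors of rank at most $\epsilon$ in polynomial time [13]. Node $k$ computes the syndrome $\mathbf G_k\mathbf w'-\mathbf G_k\mathbf w$ from the broadcast and its cache. The error $(\mathbf w'-\mathbf w)_{\mathcal X_k}$ has Hamming weight, and hence rank, at most $\epsilon$. ∎

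## IV. Converse Bounds and Optimal Costs

### A. General Results for any PDA

The following bound was proved for linear schemes in [3, Theorem 5].

**Theorem 2.** *For any sequence of distinct nodes $\pi_1,\dots,\pi_L$,*
$$\ell^*_{\rm all}\ge\sum_{i=1}^L\min\big\{d,\ \big|\mathcal X_{\pi_i}\setminus(\mathcal X_{\pi_1}\cup\dots\cup\mathcal X_{\pi_{i-1}})\big|\big\}.\tag{4}$$

*Proof.* Choose $\mathcal A_i\subseteq\mathcal X_{\pi_i}\setminus\bigcup_{j<i}\mathcal X_{\pi_j}$ with size equal to the $i$-th term of (4). It suffices to show that any valid encoder is injective on the files supported on $\bigcup_i\mathcal A_i$.

Let $\mathbf a\ne\mathbf b$ be two such files, and let $i$ be the least index with $\mathbf a_{\mathcal A_i}\neq\mathbf b_{\mathcal A_i}$. The later sets $\mathcal A_j$ are disjoint from $\mathcal X_{\pi_i}$. Hence $\mathbf a$ and $\mathbf b$ differ in at least one and at most $2\epsilon$ positions of $\mathcal X_{\pi_i}$.

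Some vector $\mathbf u$ is then within distance $\epsilon$ of both $\mathbf a_{\mathcal X_{\pi_i}}$ and $\mathbf b_{\mathcal X_{\pi_i}}$. Each of $\mathbf a,\mathbf b$ is a permitted update of some old file whose restriction to $\mathcal X_{\pi_i}$ is $\mathbf u$. Node $\pi_i$ must give different outputs in these two situations, so $\mathfrak E(\mathbf a)\ne\mathfrak E(\mathbf b)$. ∎

We will match (4) for several families. The next example shows that linear codes cannot match it for every PDA.

**Example 2.** Let the subfiles and the nodes be the points and the lines of a non-Desarguesian projective plane of order $9$, with each line caching its points. Then $K=F=91$ and $Z=r=10$. Take $\epsilon=4$. In (4), the first node contributes $8$ of its $10$ points and the second contributes $8$ of its $9$ new points. So (4) never exceeds $88$.

Suppose that a valid $\mathbf H$ has at most $88$ rows, and let $C=\ker\mathbf H$, so that $\dim C\geq3$. By Lemma 1, a word of $C$ that vanishes at two points of a line vanishes on the line. A word that vanishes at three non-collinear points therefore vanishes everywhere: use the line through the first two, and then all lines through the third.

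It follows that $\dim C=3$, and that three coordinate functionals on $C$ are dependent exactly when the three points are collinear. This embeds the plane in the projective plane over $\mathbb F$, contradicting the failure of Desargues' theorem. Together with (1), we obtain $\ell^*=89$. ∎

### B. The Construction-I PDA of Shangguan et al.

Let $a,b\geq1$ and $a+b\le n$. In this PDA [4], the subfiles are the $a$-subsets of $[n]$ and the nodes are the $b$-subsets. Node $k$ caches $f$ when $f\cap k\ne\emptyset$, so $Z=\binom na-\binom{n-b}a$. The optimal linear cost for $a=1$ was found in [3].

**Theorem 3.** *For all $n,a,b,\epsilon$ as above,*
$$\ell^*=\ell^*_{\rm all}=\min\{2\epsilon,Z\}+\sum_{j=a-1}^{n-b-1}\min\Big\{2\epsilon,\binom j{a-1}\Big\}.$$

*Proof.* Denote the right side by $l=\min\{d,Z\}+\Lambda(n-b,a,1)$. For the converse we use, as in [3], the nodes $\pi_i=\{i,\dots,i+b-1\}$ for $1\le i\le n-b+1$. The first has $Z$ subfiles, and for $i\ge2$ the $i$-th has $\binom{n-b-i+1}{a-1}$ new ones. Theorem 2 gives $\ell^*_{\rm all}\geq l$.

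For achievability, let $\mathbf H$ be the encoder of Theorem 1 for the auxiliary placement with $n$ nodes in which node $i$ caches the $a$-sets containing $i$. Each cache of the present PDA is a union of $b$ auxiliary caches. So $\mathbf H$ is valid for the present PDA by Lemma 1.

Fix a $b$-set $k$. For every $f\in\mathcal Y_k$, the polynomial (3) equals $\prod_{j\in k}(z-\tau_j)$ times the corresponding polynomial for the node set $[n]\setminus k$. The first factor does not depend on $f$. Lemma 2, applied to this smaller node set, gives
$$\operatorname{rank}\mathbf H_{\mathcal Y_k}\le\Lambda(n-b,a,1).$$
Hence the column space of $\mathbf H_{\mathcal Y_k\cup\mathcal A}$ has dimension at most $l$ for every $\mathcal A\subseteq\mathcal X_k$ with $|\mathcal A|\le d$.

A matrix $\mathbf M$ with $l$ rows is injective on such a space whenever a certain non-zero polynomial in its entries does not vanish. There are finitely many such spaces, so over a large field one $\mathbf M$ is injective on all of them. If $\mathbf{MHc}=\mathbf 0$ and $\mathrm{wt}(\mathbf c_{\mathcal X_k})\le d$, then $\mathbf{Hc}=\mathbf 0$, and therefore $\mathbf c_{\mathcal X_k}=\mathbf 0$. Thus $\mathbf{MH}$ is valid. ∎

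### C. The Maddah-Ali & Niesen PDA

The MN placement has one subfile for each $t$-subset of $[K]$, cached at the nodes of that subset. Thus $r=t$. Its $\mu$-fold repetition has $\mu$ subfiles for each $t$-subset.

**Theorem 4.** *For all $1\le t\le K$, $\mu\geq1$ and $\epsilon\geq1$, the $\mu$-fold MN placement has $\ell^*=\ell^*_{\rm all}=\Lambda(K,t,\mu)$. In particular, for the MN placement,*
$$\ell^*=\ell^*_{\rm all}=\sum_{j=t-1}^{K-1}\min\Big\{2\epsilon,\binom j{t-1}\Big\}.$$

*Proof.* Theorem 1 gives the upper bound. In the order $1,\dots,K$, node $i$ has $\mu\binom{K-i}{t-1}$ new subfiles, so Theorem 2 gives the same value as a lower bound. ∎

**Remark 1.** For $K=20$, $t=10$ and $\epsilon=5000$, the bound (1) is $100001$, while the optimum is $48008$.

The ratio can be unbounded. Fix $t/K\in(0,1)$ and let $\epsilon=\Theta(F/K)$. Both terms in (1) are then $\Theta(F)$. As $j$ decreases by one, $\binom j{t-1}$ is multiplied by at most $1-(t-1)/K$. So only $O(\log K)$ terms of the sum in Theorem 4 equal $2\epsilon$, and the others add up to $O(\epsilon)$. The optimum is therefore $O(F\log K/K)$. ∎

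### D. The Yan et al. and Tang & Ramamoorthy PDA

This PDA [2], [5] has parameters $q,m\ge2$. Its subfiles are the vectors $f\in\mathbb Z_q^{m+1}$ with $f_{m+1}=f_1+\dots+f_m$. Node $(u,v)\in[m+1]\times\mathbb Z_q$ caches $f$ when $f_u=v$. Thus $F=q^m$, $Z=q^{m-1}$, $K=q(m+1)$, $r=m+1$ and $\mu=1$.

For $d\le Z$, define $a\in\{2,\dots,q\}$ by $(a-1)^{m-1}<d\le a^{m-1}$, and put
$$\kappa=\frac1{\ln\frac a{a-1}},\qquad J=(m-1)(q-a)+\kappa\ln\frac{a^{m-1}}d .$$
Note that $a-1\le\kappa\le a$.

**Theorem 5.** *Fix $q$ and let $m\to\infty$ with $\epsilon/F\to0$. Then both $\ell^*$ and $\ell^*_{\rm all}$ equal $(1+o(1))\,2\epsilon J$.*

We need a concentration inequality. For $G\subseteq[m]$, $\mathbf y\in\mathbb Z_q^m$ and non-empty $\mathcal A\subseteq\mathbb Z_q^m$, let
$$\Delta_G(\mathbf y,\mathcal A)=\min_{f\in\mathcal A}|\{u\in G: f_u\ne y_u\}|.$$

**Lemma 5.** *Let $2\le a\le q$, and let $\kappa$ be as above. Let $0<\eta\le1$, $0<p\le\eta^2/(24q)$ and $\omega=\eta(1+\eta)p/q$. Let $G$ contain each element of $[m]$ independently with probability $p$, and let $\mathbf y$ be uniform and independent of $G$. Then, for every $m\geq0$ and every non-empty $\mathcal A$,*
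$$\mathbb E\,(1+\eta)^{\Delta_G(\mathbf y,\mathcal A)}\le\exp\Big(\omega\Big[m(q-a)+\kappa\ln\frac{a^m}{|\mathcal A|}\Big]\Big).$$

*Proof.* See the Appendix. ∎

*Proof of Theorem 5.* **Converse.** Following [3], list the nodes $(u,v)$ with $u\le m$ by increasing $v$, and then by increasing $u$. Node $(u,v)$ has $(q-v-1)^{u-1}(q-v)^{m-u}$ new subfiles. This number is at least $d$ if $v<q-a$. It is also at least $d$ if $v=q-a$ and $u-1\le\kappa\ln(a^{m-1}/d)$. There are at least $J$ such nodes, so $\ell^*_{\rm all}\ge dJ$ by Theorem 2.

**Small updates.** Fix $\eta\in(0,1/2)$. If $d\le2^{\eta m}$, then $a=2$ and $J\ge(m-1)(q-1)-\eta m$. Theorem 1 gives
$$\ell^*\le d(m+1)(q-1)+1\le(1+o(1))\frac{dJ}{1-\eta}.$$
From now on assume that $d>2^{\eta m}$. We have $\log_q(Z/d)\le J\le qm$, and in particular $J\to\infty$. Set
$$p=J^{-1/2},\quad g=\lfloor pm\rfloor,\quad J'=J+q+q\ln(4q),\quad c=\Big\lfloor(1+\eta)^3\frac{pJ'}q\Big\rfloor .$$

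**A covering estimate.** For $\mathcal A\subseteq\mathbb Z_q^m$, let $\Pi(\mathcal A)$ be the probability that $\Delta_G(\mathbf y,\mathcal A)\le c$, where $G$ is now a uniform $g$-subset of $[m]$ and $\mathbf y$ is uniform. We claim that, for large $m$,
$$\Pi(\mathcal A)\ge(1-\eta)\frac{|\mathcal A|}d\qquad\text{whenever }1\le|\mathcal A|\le d.\tag{5}$$

First let $|\mathcal A|\ge d/4$. The bracket in Lemma 5 is then at most $J'$. For the random set $G$ of that lemma, Markov's inequality and $\ln(1+\eta)\ge\eta/(1+\eta)$ give
$$\Pr[\Delta_G>c]\le e^{\omega J'}(1+\eta)^{-(c+1)}\le e^{-\eta^2pJ'/q}=o(1).$$
This random set has at least $g$ elements with probability at least $1/2$, because a binomial median is at least the integer part of the mean [15]. Since $\Delta_G$ is non-decreasing in $G$, passing to a uniform $g$-subset at most doubles the bound. Hence $\Pi(\mathcal A)\ge1-\eta$.

Now let $|\mathcal A|<d/4$. If $|\mathcal B|<d/4$, then by averaging some translate of $\mathcal A$ has at least $|\mathcal A|/2$ points outside $\mathcal B$. So a union of at most $\lceil d/(2|\mathcal A|)\rceil\le d/|\mathcal A|$ translates of $\mathcal A$ has at least $d/4$ points. The previous paragraph applies to this union. As $\Pi$ is subadditive and translation invariant, (5) follows.

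**The encoder.** Fix distinct $\beta_1,\dots,\beta_{m+1}\in\mathbb F$. A *type* is a pair $(G,\mathbf y)$ with $G\subseteq[m+1]$, $|G|=g+1$ and $\mathbf y\in\mathbb Z_q^G$. For a subfile $f$, let $D_f=\{u\in G:f_u\ne y_u\}$. A *block* of this type transmits the $c+1$ coefficients of
$$\sum_{f:\,|D_f|\le c}w'_f\,\lambda_f\prod_{u\in D_f}(z-\beta_u),$$
where the multipliers $\lambda_f$ are chosen separately for each block.

The block *serves* the nodes $(u,y_u)$, $u\in G$. By setting $z=\beta_u$, such a node obtains a parity check supported on its own cache. The coefficient of a cached subfile $f$ is a non-zero constant times $\lambda_f$ if $|D_f|\le c$, and is zero otherwise.

There are $\nu=\binom{m+1}{g+1}q^{g+1}$ types, and $\nu_0=\binom mgq^g$ of them serve any given node. We use $R=\lceil d/((1-\eta)\nu_0)\rceil$ blocks of each type.

**Validity.** Identify $\mathcal X_{(u,v)}$ with a subset of $\mathbb Z_q^m$ by deleting coordinate $u$. A set $\mathcal A$ of at most $d$ cached subfiles meets the supports of $R\nu_0\Pi(\mathcal A)$ of this node's checks. By (5), this is at least $|\mathcal A|$. Hall's theorem therefore matches every such set to distinct checks.

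The non-zero entries of the node's check matrix are constant multiples of distinct multipliers. So each of these matchings gives a minor that is a non-zero polynomial in the multipliers. Over a large field all these minors can be made non-zero at once, and Lemma 1 applies.

**Cost.** The number of transmissions is
$$(c+1)R\nu\le(c+1)\frac d{1-\eta}\cdot\frac{q(m+1)}{g+1}+(c+1)\nu .$$
Since $g+1\geq pm$ and $pJ\to\infty$, the first term is at most $(1+o(1))\frac{(1+\eta)^3}{1-\eta}\,dJ$. Since $g=o(m)$ and $c=O(\sqrt m)$, the second term is $2^{o(m)}=o(d)$. Letting $\eta\to0$ completes the proof. ∎

## V. Conclusion and Discussion

Among placements with parameters $K$, $r$ and $\mu$, the largest optimal update cost is exactly $\Lambda(K,r,\mu)$. It is attained by the repeated MN placement, for which non-linear coding gives no advantage.

Two questions remain open. For the PDA of [2], [5], we have not found the exact cost, and when $\epsilon=\Theta(F)$ we have not found its leading constant. In addition, our proofs need large fields, as does the main construction of [3]. We do not know whether the cost $\Lambda$ can be attained over fields of size polynomial in $F$.

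## Appendix: Proof of Lemma 5

Put $\theta=\omega\kappa$ and $\Psi(S)=q-a+\kappa\ln(a/S)$. We first show that, for $x_1,\dots,x_q\in[0,1]$ with $\max_vx_v=1$ and $S=\sum_vx_v$,
$$\sum_v\min\{x_v^{-\theta}-1,\ \eta\}\le\eta(1+\eta)\Psi(S),\tag{6}$$
where $0^{-\theta}=\infty$.

The function $\Psi$ is convex and decreasing, and it agrees with $q-S$ at $S=a-1$ and $S=a$. Hence $\Psi(S)\ge q-S$ outside $(a-1,a)$, and in particular at all positive integers. Inside that interval,
$$\Psi(S)\ge q-a+\kappa(1-S/a)\ge(q-S)/2,$$
because $\kappa/a\ge1/2$. So $q-S\le2\Psi(S)$ throughout $[1,q]$.

Let $\rho=\eta/(3q)$, and let $b\ge1$ be the number of $v$ with $x_v\ge\rho$. Then $S\le b+\rho(q-b)$, so
$$\Psi(S)\ge\Psi(b)-\kappa\rho(q-b)\ge(1-\eta/3)(q-b).$$
The terms of (6) with $x_v<\rho$ thus contribute at most $\eta(q-b)\le\eta(1+\eta/2)\Psi(S)$.

For $x\in[\rho,1]$ we have $x^{-\theta}-1\le\theta(1-x)/\rho$, since $\theta\le1$. Moreover, $\theta\le2\eta p\le\eta^2\rho/4$. The remaining terms thus contribute at most $\frac\theta\rho(q-S)\le\frac{\eta^2}2\Psi(S)$. Adding the two contributions proves (6).

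We now induct on $m$. Denote the right side of the lemma by $\Phi_m(|\mathcal A|)$. For $m=0$, both sides equal $1$. For $m\geq1$, let $\mathcal A_v\subseteq\mathbb Z_q^{m-1}$ be the section of $\mathcal A$ with last coordinate $v$. Let $\mathcal A_*$ be a largest section, and put $x_v=|\mathcal A_v|/|\mathcal A_*|$.

If $m\notin G$, the distance to $\mathcal A$ is at most the distance to $\mathcal A_*$ in the first $m-1$ coordinates. If $m\in G$ and $y_m=v$, it is at most one more than the distance to $\mathcal A_*$. In this case it is also at most the distance to $\mathcal A_v$, provided that section is non-empty. The induction hypothesis and (6) give
$$\begin{aligned}
\mathbb E\,(1+\eta)^{\Delta_G(\mathbf y,\mathcal A)}
&\le\Phi_{m-1}(|\mathcal A_*|)\Big[1+\frac pq\sum_v\min\{x_v^{-\theta}-1,\eta\}\Big]\\
&\le\Phi_{m-1}(|\mathcal A_*|)\,e^{\omega\Psi(S)}=\Phi_m(|\mathcal A|),
\end{aligned}$$
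where the last equality uses $|\mathcal A|=S|\mathcal A_*|$. ∎
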